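\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Godd}{\mathbb{G}_a^{0|1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bos}{\mathrm{bos}}
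\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sSpec}{sSpec}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Frac}{Frac}

\title[A criterion for coarse moduli superspaces]{A criterion for the existence of coarse moduli superspaces for algebraic superstacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Noetherian algebraic superstacks over $\ZZ[1/2]$ with finite inertia admit a coarse moduli superspace. One exists if and only if, at every point of characteristic zero whose stabilizer has an odd part, the residue field lifts to all infinitesimal neighbourhoods. For superstacks of finite type over a field, it is equivalent to ask that every closed point be cut out by formal functions. No finiteness hypothesis is needed away from the odd stabilizers, so the result contains Peng's Keel--Mori theorem for Deligne--Mumford superstacks. An example shows that the Noetherian hypothesis cannot be dropped at the odd stabilizers.
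\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli problems in supergeometry are naturally described by superstacks. The basic examples are the supermoduli of smooth and stable supersymmetric curves \cite{CV19,FKP23}, and a general theory is now available in \cite{BH25}. For ordinary algebraic stacks, the Keel--Mori theorem \cite{KM97,Con05,Ryd13} produces a coarse moduli space whenever the inertia is finite. Peng recently proved the same statement for Deligne--Mumford superstacks \cite[Theorem 1]{Pen26}.

Peng also showed that finite inertia alone is not enough. If the odd additive supergroup $\Godd$ acts on $\sSpec\mathbb{C}[x|\xi]$ through the vector field $\xi\partial_x$, then the quotient superstack has no coarse moduli superspace \cite[Example 4.15]{Pen26}. The reason is that $x$ is not integral over the invariants, as had been observed by Zubkov \cite[Example 3.1]{Zub09}. The trivial action has the same stabilizers and the same bosonic reduction, and its quotient does have a coarse moduli superspace. Existence therefore depends on finer information. The analogous integrality problem for Hopf algebras acting on ordinary commutative rings has sufficient conditions due to Skryabin \cite{Skr04}. For superstacks, we know of no earlier necessary and sufficient condition.

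The purpose of this article is to give such a condition. Let $\cX$ be an algebraic superstack with finite inertia and put $\cX_\QQ=\cX\times\Spec\QQ$. An \emph{odd point} of $\cX$ is a point of $\cX_\QQ$ whose stabilizer is not an ordinary group scheme. For an irreducible superstack $\cZ$, let $\Rat(\cZ)=\varinjlim\Gamma(\mathcal{W},\cO)$ be its superring of rational functions, where $\mathcal{W}$ runs over the nonempty open subsuperstacks. Let $\cZ_\red$ be the reduction of the ordinary stack $\cZ_\bos$. We call a point $x$ of $\cX_\QQ$ \emph{unobstructed} if the restriction map
\[
\Rat(\cZ)\longrightarrow\Rat(\cZ_\red)
\]
is surjective for every irreducible locally closed subsuperstack $\cZ\subseteq\cX_\QQ$ with generic point $x$. In the Noetherian case the target is the residue field $\kappa(x)$, and the condition involves only the Artinian infinitesimal neighbourhoods of $x$.

\begin{maintheorem}\label{thm:main}
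Let $\cX$ be an algebraic superstack over $\ZZ[1/2]$ with finite inertia. Assume that every odd point has a Noetherian open neighbourhood in $\cX_\QQ$. Then $\cX$ admits a coarse moduli superspace $\pi\colon\cX\to X$ if and only if every odd point is unobstructed.

In that case $\pi$ is a separated universal homeomorphism, and the following hold for every morphism $\cX\to S$ to an algebraic superspace.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item\label{A} Each of the properties quasi-compact, quasi-separated, separated, universally open and universally closed passes from $\cX\to S$ to $X\to S$.
\item\label{B} When $S$ is locally Noetherian, so does each of the properties locally of finite type, of finite type and proper.
\item\label{C} When $\cX\to S$ is locally of finite type, $\pi$ is proper and quasi-finite.
\end{enumerate}
\end{maintheorem}

A Deligne--Mumford superstack has no odd points, so Theorem~\ref{thm:main} contains \cite[Theorem 1]{Pen26}. It also settles the existence question for every Noetherian superstack with finite inertia. The criterion holds automatically in the following cases.

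\begin{maincorollary}\label{cor:main}
An algebraic superstack $\cX$ with finite inertia admits a coarse moduli superspace in each of the following situations.
\begin{enumerate}
\item It has no odd points. For instance, it is defined over a field of positive characteristic.
\item It is Noetherian, and there is a morphism $g$ from $\cX$ to a quasi-separated algebraic superspace such that $\kappa(x)$ is algebraic over $\kappa(g(x))$ for every odd point $x$.
\item It is quasi-separated and of finite type over a field, and has finitely many odd points.
\end{enumerate}
\end{maincorollary}

Over a field, the criterion can be replaced by one that concerns only the deformation theory of closed points. We say that a closed point $x$ is \emph{cut out by formal functions} if there is a coherent ideal $\cI\subseteq\cO_\cX$ with zero set $\{x\}$ such that $\cI/\cI^2$ is generated by the image of $\varprojlim_n\Gamma(\cX,\cI/\cI^n)$.

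\begin{maintheorem}\label{thm:formal}
Let $\cX$ be a quasi-separated algebraic superstack of finite type over a field, with finite inertia. Then $\cX$ admits a coarse moduli superspace if and only if every closed point is cut out by formal functions.
\end{maintheorem}

These results are sharp in three respects. Every finite supergroup in characteristic zero with a nontrivial odd part is the stabilizer of an obstructed point (Example~\ref{ex:group}). Infinitesimal neighbourhoods of bounded order do not detect the obstruction, even for smooth superstacks with trivial generic stabilizer (Example~\ref{ex:order}). Finally, Theorem~\ref{thm:main} is false without its Noetherian hypothesis: there is a superstack with no coarse moduli superspace whose localization at every point has one (Example~\ref{ex:nonnoeth}).

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Reduce to deciding when a superring is integral over the invariants of a finite flat supergroupoid (Propositions~\ref{prop:charts} and~\ref{prop:glue}). This follows the strategy of \cite{KM97,Con05,Ryd13,Pen26}. We work on the \'etale site of the coarse moduli space of $\cX_\bos$.
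\item Reduce this question to characteristic zero (Proposition~\ref{prop:Q}). Here we adapt the treatment of universal homeomorphisms in mixed characteristic by Koll\'ar \cite[Section 8]{Kol97} and Witaszek \cite{Wit22}.
\item Show that integrality over the invariants can be tested on Artinian subquotients (Theorem~\ref{thm:affine}).
\end{enumerate}
The third step is the heart of the matter. The classical proof of integrality uses norms, which are not available along morphisms of positive odd rank. Moreover, the invariants need not be Noetherian, so the Artin--Rees lemma cannot be used to lift invariants from a closed subsuperscheme. We show instead that near an unobstructed generic point all the relevant modules are Noetherian over the invariants up to bounded denominators, in the sense of Anderson and Dumitrescu \cite{AD02}. This is enough for a Noetherian induction.

We work over $\ZZ[1/2]$ throughout. Section~\ref{sec:basics} fixes conventions and states the results that we quote. Section~\ref{sec:inv} is devoted to invariants of finite flat supergroupoids. In Section~\ref{sec:KM} we prove the results above and give the examples.

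\section{Basics on superstacks}\label{sec:basics}

\subsection{Conventions}
Our conventions are those of \cite[Section 2]{Pen26}. Superrings are supercommutative, ideals and modules are graded, and odd dimensions may be infinite. A superstack is \emph{Noetherian} if it is quasi-compact, quasi-separated and locally Noetherian. The bosonic reduction $\cX_\bos$ is the restriction of $\cX$ to ordinary schemes. It has the same topological space as $\cX$, and its formation commutes with fibre products.

We freely use the following foundations \cite{BH25}. Quasi-coherent sheaves satisfy flat descent. Quotients by \'etale equivalence relations are algebraic superspaces. A smooth morphism is locally \'etale over an affine superspace $\Aff^{d|e}$, and the Jacobian criterion holds. Separatedness can be tested on bosonic reductions. We also need three further facts.

\begin{enumerate}[label=\normalfont(F\arabic*)]
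\item\label{F1} A map of superrings $A\to B$ is \emph{integral} if $A_0\to B_0$ is integral. This holds if and only if $\sSpec B\to\sSpec A$ is universally closed, so it can be tested on bosonic reductions. An integral map of finite type is finite. If $B$ is of finite type over a Noetherian superring and is integral over a subsuperalgebra $A$, then $A$ is of finite type as well \cite[Section 3.1]{Pen26}.
\item\label{F2} If $A\to B$ is \'etale, then $A_0\to B_0$ is \'etale and $B=A\otimes_{A_0}B_0$. For an algebraic superspace $Z$, bosonic reduction is an equivalence from \'etale superspaces over $Z$ to \'etale spaces over $Z_\bos$ \cite[Lemma A.1 and Proposition 3.11]{Pen26}. By descent along a smooth presentation, the same holds for representable \'etale morphisms to an algebraic superstack.
\item\label{F3} An algebraic superspace $Z$ that receives an integral surjection from an affine scheme is affine. Indeed, its bosonic quotient is affine by Chevalley's theorem \cite[Tag 07VT]{Stacks}, and $Z$ is affine over its bosonic quotient \cite[Corollary A.2]{Pen26}.
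\end{enumerate}

\begin{definition}[{\cite[Definition 4.11]{Pen26}}]
A morphism $\pi\colon\cX\to X$ to an algebraic superspace is a \emph{coarse moduli superspace} if it is a universal homeomorphism with universally submersive diagonal, $\cO_X=\pi_*\cO_\cX$, and every morphism from $\cX$ to an algebraic superspace factors uniquely through $\pi$.
\end{definition}

\subsection{Results from the ordinary theory}
We use the Keel--Mori theorem in the form proved by Rydh. The last assertion below is the local description from which the coarse moduli space is constructed.

\begin{theorem}[{\cite[Section 6]{Ryd13}; see also \cite{KM97,Con05}}]\label{thm:KM}
An ordinary algebraic stack $\cY$ with finite inertia has a coarse moduli space $q\colon\cY\to M$. The morphism $q$ is separated and quasi-compact, and its formation commutes with flat base change on $M$. If $\cY$ is quasi-separated, then so is $M$. There is an \'etale cover of $M$ by affine schemes $V$ such that each $\cY\times_MV$ has a finite locally free cover by an affine scheme.
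\end{theorem}

\begin{theorem}[{\cite[Theorem 5.21 and Corollary 5.22]{Ryd10}}]\label{thm:uh}
A separated universal homeomorphism of algebraic spaces is integral, and pullback along it is an equivalence on the categories of \'etale algebraic spaces.
\end{theorem}

By \ref{F3}, the equivalences in \ref{F2} and Theorem~\ref{thm:uh} match affine objects with affine objects.

\section{Invariants of finite flat supergroupoids}\label{sec:inv}

In this section $R\rightrightarrows U$ is a supergroupoid with $U=\sSpec A$ and $R=\sSpec B$, whose source and target maps $s,t\colon A\to B$ are finite, flat and of finite presentation. We regard $B$ as an $A$-module through $s$. Put $d=t-s$, so that
\begin{equation}\label{eq:leibniz}
d(ab)=d(a)\,t(b)+s(a)\,d(b).
\end{equation}
The superring of invariants is $C=A^R=\ker d$. An ideal $I\subseteq A$ is \emph{invariant} if $s(I)B=t(I)B$. In that case $(A/I,B/IB)$ is again a finite flat supergroupoid. We use the superscript $R$ for the invariants of all such induced supergroupoids.

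\subsection{Reduction to characteristic zero}
Let $D\subseteq A_0$ be the subring of elements $a$ for which $d(a)$ is nilpotent.

\begin{lemma}\label{lem:uh}
If $A$ is integral over $C$, then $\Spec D\to\Spec C_0$ is a universal homeomorphism.
\end{lemma}

\begin{proof}
The morphism is integral and surjective. Let $C'$ be a strict henselization of $C_0$ at a prime, and put $D'=D\otimes_{C_0}C'$. The map $d$ takes nilpotent values on $D'$, and its kernel there is $C'$ by flatness. If $e\in D'$ is idempotent, then the idempotents $s(e)$ and $t(e)$ differ by a nilpotent and so are equal. Hence $e\in C'$, and $e$ is $0$ or $1$. As $D'$ is integral over the henselian local ring $C'$, it is local. Thus every geometric fibre of $\Spec D\to\Spec C_0$ is a single point.
\end{proof}

The next argument is modelled on \cite{Wit22}.

\begin{proposition}\label{prop:Q}
Suppose that $A_0$ is integral over $D$ and that $A\otimes\QQ$ is integral over its invariants $C\otimes\QQ$. Then $A$ is integral over $C$.
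\end{proposition}

\begin{proof}
It suffices to show that $D$ is integral over $C_0$. The formation of $D$ commutes with tensoring by $\QQ$. By Lemma~\ref{lem:uh}, the extension $C_0\otimes\QQ\subseteq D\otimes\QQ$ induces a universal homeomorphism, and its residue field extensions are trivial because the characteristic is zero. By \cite[Tag 0CND]{Stacks}, any element of $D\otimes\QQ$ therefore lies in the last term of a chain
\[
C_0\otimes\QQ=E^0\subseteq E^1\subseteq\dots\subseteq E^r\subseteq D\otimes\QQ,
\qquad E^{i+1}=E^i[b_i],\quad b_i^2,b_i^3\in E^i.
\]
Let $D^i\subseteq D$ be the preimage of $E^i$. We show that $D^0$ is integral over $C_0$ and that $D^{i+1}$ is integral over $D^i$.

For $a\in D^0$, choose positive integers $\ell,m$ with $\ell\,d(a)=0$ and $d(a)^m=0$. If $n=\ell\cdot m!$, then $\ell$ divides $\binom nj$ for $0<j<m$. Hence $t(a)^n=s(a)^n$, that is, $a^n\in C_0$.

For $a\in D^{i+1}$, write its image as $u+w$ with $u\in E^i$ and $w\in b_iE^i$. Note that $w^2E^{i+1}\subseteq E^i$. Choose $n\geq1$ such that $nw$ is the image of some $w'\in D$. Then $w'^2\in D^i$. Since
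\[
(u+w)^n-nw(u+w)^{n-1}\equiv u^n\pmod{w^2E^{i+1}},
\]
we also have $a^n-w'a^{n-1}\in D^i$. Thus $a$ is integral over $D^i[w']$, and hence over $D^i$.
\end{proof}

\subsection{Generic orbits}\label{sec:generic}
For the rest of Section~\ref{sec:inv}, assume that $A$ is Noetherian. Since $s$ and $t$ are finite and flat, the orbit of a minimal prime is a finite set $\eta$ of minimal primes. We call it a \emph{generic orbit}. Let $T_\eta\subseteq A_0$ be the set of elements that lie in no prime of $\eta$. Then $A_\eta=T_\eta^{-1}A$ is Artinian. Localizing $B$ at $s(T_\eta)$ or at $t(T_\eta)$ gives the same superring $B_\eta$, namely the product of the local rings of $B$ at the points over $\eta$.

Every proper invariant ideal of $A_\eta$ vanishes on all of $\eta$ and so is nilpotent. Hence there is a largest one, $\fm$. Its preimage $N\subseteq A$ is invariant by flatness. We put
\[
\bar A=A/N\ \subseteq\ L=A_\eta/\fm,\qquad
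\bar B=B/NB\ \subseteq\ \bar B_\eta=B_\eta/\fm B_\eta,
\]
and we set $K=L^R$ and $P=\bar A^R=\bar A\cap K$. The first part of the next lemma is an argument of Jacobson--Bourbaki type; compare \cite{Skr04}.

\begin{lemma}\label{lem:generic}
The superring $K$ is a field, and $L$ has a finite $K$-basis $a_1,\dots,a_r$ consisting of homogeneous elements of $\bar A$. There are $L$-linear maps $\rho_j\colon\bar B_\eta\to L$ and an element $h\in T_\eta$ such that $\rho_j(t(a_l))=\delta_{jl}$ and $\rho_j(t(h)\bar B)\subseteq\bar A$. For every $a\in\bar A$ we have
\begin{equation}\label{eq:coordinates}
ha=\sum_j\rho_j(t(ha))\,a_j,\qquad \rho_j(t(ha))\in P.
\end{equation}
In particular, the $P$-module $\bar A$ embeds in $P^r$.
\end{lemma}

\begin{proof}
A nonzero homogeneous element of $K$ generates a nonzero invariant ideal of $L$, so it is a unit. Hence $K$ is purely even and is a field.

The module $L$ and its parity shift are simple objects of the abelian category of equivariant $L$-modules. Composition in the supergroupoid makes $\bar B_\eta$ an equivariant module in which the elements of $t(L)$ are invariant. Homogeneous elements $a_1,\dots,a_r\in L$ thus give an equivariant map
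\[
\iota\colon L^r\longrightarrow\bar B_\eta,\qquad (x_j)\longmapsto\sum s(x_j)t(a_j),
\]
where the summands of $L^r$ are given suitable parities. The source is semisimple. If $\ker\iota\neq0$, it therefore contains a nonzero invariant element $(c_j)\in K^r$, and then $t(\sum c_ja_j)=0$. So $\iota$ is injective whenever the $a_j$ are linearly independent over $K$. Since $\bar B_\eta$ has finite length, $\dim_KL$ is finite.

In the finite-dimensional superalgebra $K\bar A\subseteq L$, every even nonzerodivisor is a unit. Hence $K\bar A=L$, and we may choose the basis $a_j$ in $\bar A$. An injection of finite free modules over an Artinian local superring remains injective over the residue field, as one sees on multiplying by a nonzero element of the socle. It therefore splits. So $\iota$ has a retraction $(\rho_j)$, and $\rho_j\circ t\colon L\to K$ is the $j$th coordinate function for our basis.

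As $\bar B$ is finite over $\bar A$, there is $h_1\in T_\eta$ with $h_1\rho_j(\bar B)\subseteq\bar A$ for all $j$. The element $s(h_1)$ is a unit in $t(T_\eta)^{-1}\bar B$, so $t(h)\in s(h_1)\bar B$ for some $h\in T_\eta$. This $h$ has the required property, and \eqref{eq:coordinates} follows.
\end{proof}

\begin{definition}
The generic orbit $\eta$ is \emph{unobstructed} if $(A_\eta)^R\to K$ is surjective.
\end{definition}

\begin{lemma}\label{lem:hensel}
Let $A$ be a $\QQ$-superalgebra. If the residue field of some point of $\eta$ is algebraic over the image of $(A_\eta)^R$, then $\eta$ is unobstructed.
\end{lemma}

\begin{proof}
An even invariant of $A_\eta$ is either nilpotent or a unit. So the even part of $(A_\eta)^R$ is a local $\QQ$-algebra with nilpotent maximal ideal, and it contains a coefficient field $k'$. By assumption $K$ is algebraic over $k'$. Let $c\in K$ have minimal polynomial $F$ over $k'$. Since $F$ is separable, $c$ lifts to an even root $a\in A_\eta$ of $F$. The roots $s(a)$ and $t(a)$ of $F$ are congruent modulo a nilpotent ideal, so they are equal.
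\end{proof}

\subsection{Testing integrality on Artinian subquotients}
Let $\Sigma$ be a multiplicative subset of a commutative ring. Following \cite{AD02}, we call a module \emph{$\Sigma$-Noetherian} if each submodule $H$ contains a finitely generated submodule $H'$ such that $gH\subseteq H'$ for some $g\in\Sigma$. This property passes to submodules, quotients and extensions, by the same arguments as for Noetherian modules. The $\Sigma$-torsion submodule of a $\Sigma$-Noetherian module is killed by a single element of $\Sigma$.

We keep the notation of Section~\ref{sec:generic}. Call a subring of the domain $P$ \emph{large} if it contains a nonzero ideal of $P$.

\begin{lemma}\label{lem:large}
Let $P'\subseteq P$ be a large subring. Then $\bar A\otimes_{P'}\Frac P'=L$, and every finite $\bar A$-module is $(P'\setminus\{0\})$-Noetherian over $P'$.
\end{lemma}

\begin{proof}
The ring $P'$ is $(P'\setminus\{0\})$-Noetherian, because $eJ\subseteq eP'\subseteq J$ for every ideal $J$ and every $e\in J$. Multiplication by a suitable nonzero element embeds $P$ in $P'$. By Lemma~\ref{lem:generic}, $\bar A$ then embeds in $(P')^r$. This proves the second assertion. It also shows that the subring $\bar A\otimes_{P'}\Frac P'$ of $L$ is finite-dimensional over a field. The elements of $T_\eta$ are therefore units in it, so it equals $L$.
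\end{proof}

The following proposition converts the existence of rational invariants into the existence of regular ones, with a denominator that does not depend on the function.

\begin{proposition}\label{prop:conductor}
Suppose that $\eta$ is unobstructed, and put $\Sigma=C_0\setminus N$. Then every finite $A$-module is $\Sigma$-Noetherian over $C_0$.
\end{proposition}

\begin{proof}
For $i\geq1$, consider the ring
\[
C^i=\{a\in A_0\mid d(a)\in N^iB\}.
\]
Let $P^i\subseteq P$ be its image in $\bar A$, and put $\Sigma^i=C^i\setminus N\subseteq T_\eta$. We first prove by induction that each $P^i$ is large. We have $P^1=P$.

Assume that $P^i$ is large. By Lemma~\ref{lem:large}, every element of $T_\eta$ is a unit in $(\Sigma^i)^{-1}\bar A$, and hence in $(\Sigma^i)^{-1}(A/N^j)$ for every $j$. Therefore
\begin{equation}\label{eq:localize}
(\Sigma^i)^{-1}H=T_\eta^{-1}H\quad\text{for every $A$-module $H$ killed by a power of $N$.}
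\end{equation}
Let $G=N^iB/N^{i+1}B$, a finite $\bar A$-module, and let $G'\subseteq G$ be the image of $d(C^i\cap N)$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:linear}
d(cn)\equiv s(c)\,d(n)\pmod{N^{i+1}B}\qquad\text{for }c\in C^i,\ n\in N.
\end{equation}
So $G'$ is a $P^i$-submodule. The actions of $P^i$ on $G$ through $s$ and $t$ agree, so $d$ induces a derivation
\[
\delta\colon P^i\longrightarrow G/G',\qquad\text{and}\qquad \ker\delta=P^{i+1}.
\]

We claim that the values of $\delta$ are torsion over $P^i$. Let $c\in C^i$. As $\eta$ is unobstructed, there is an even $\nu\in\fm$ with $d(\nu)=d(c)$ in $B_\eta$. By \eqref{eq:localize}, there are $g\in\Sigma^i$ and an even $n\in N$ with $n\equiv g\nu$ modulo $\fm^{i+1}$. Then $d(n)\equiv s(g)d(c)$ modulo $\fm^{i+1}B_\eta$, by \eqref{eq:leibniz}. Applying \eqref{eq:localize} to $B/N^{i+1}B$, we find $g'\in\Sigma^i$ with
\[
s(g')\,d(n)\equiv s(g'g)\,d(c)\pmod{N^{i+1}B}.
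\]
By \eqref{eq:linear}, the left side is congruent to $d(g'n)$. Hence $g'n\in C^i\cap N$, and $g'g$ kills the class of $d(c)$ in $G/G'$. This proves the claim.

By Lemma~\ref{lem:large}, the torsion submodule of $G/G'$ is killed by a single nonzero $e\in P^i$. For all $p\in P^i$ we get
\[
\delta(e^2p)=e^2\delta(p)+2ep\,\delta(e)=0.
\]
So $P^{i+1}$ contains $e^2P^i$ and is large. This completes the induction.

Now choose $m\geq1$ with $\fm^m=0$. Some $h\in T_\eta$ kills $N^m$. Since $h$ is a unit in $(\Sigma^m)^{-1}(A/N^m)$, the set $\Sigma^m$ meets $hA_0+N^m$. The even part of $N^m$ lies in $C^m\cap N$, so we can even find $g\in\Sigma^m\cap hA_0$. Then $gN^m=0$, and both $s(g)$ and $t(g)$ kill $N^mB$. For $c\in C^m$ it follows that
\[
d(g^2c)=d(g)\,t(gc)+s(g)\,d(gc)=0.
\]
Thus $g^2\in\Sigma$, and the image of $C_0$ in $P$ contains $g^2P^m$ and is large.

Finally, let $H$ be a finite $A$-module. The quotients $N^iH/N^{i+1}H$ are $\Sigma$-Noetherian by Lemma~\ref{lem:large}. So is $N^mH$, because it is killed by $g^2$. Hence $H$ is $\Sigma$-Noetherian.
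\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:affine}
Let $A$ be Noetherian. Suppose that for every invariant ideal $I$, every generic orbit of $A/I$ is unobstructed. Then $A$ is integral over $A^R$.
\end{theorem}

\begin{proof}
The hypothesis passes to quotients by invariant ideals. By Noetherian induction, we may assume that $A\neq0$ and that $A/I$ is integral over $(A/I)^R$ for every nonzero invariant ideal $I$. Choose a generic orbit $\eta$ and let $\Sigma$ be as in Proposition~\ref{prop:conductor}. The $C_0$-modules $A_0$ and $B/d(A)$ are $\Sigma$-Noetherian.

Choose $g_1\in\Sigma$ and $a_1,\dots,a_l\in A_0$ with $g_1A_0\subseteq\sum C_0a_j$. Then $\Sigma^{-1}A_0$ is finite over $\Sigma^{-1}C_0$, so there is $g_2\in\Sigma$ such that every $g_2a_j$ is integral over $C_0$. Choose $g_3\in\Sigma$ that kills the $\Sigma$-torsion of $B/d(A)$. The invariant $f=g_1g_2g_3$ has two properties:
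\begin{enumerate}[label=\normalfont(\alph*)]
\item every element of $fA_0$ is integral over $C_0$;
\item if $b\in B$ and $f^2b\in d(A)$, then $fb\in d(A)$.
\end{enumerate}

The invariant ideal $f^2A$ is nonzero, since $f$ is a unit in $A_\eta$. Given $a\in A_0$, the induction hypothesis provides $x_1,\dots,x_n\in A_0$ and $b_1,\dots,b_n\in B_0$ with
\[
a^n+x_1a^{n-1}+\dots+x_n\in f^2A_0,\qquad d(x_j)=f^2b_j.
\]
By (b), we have $fb_j=d(y_j)$ for some $y_j\in A_0$. The elements $c_j=x_j-fy_j$ are invariant, and $a^n+c_1a^{n-1}+\dots+c_n$ lies in $fA_0$. By (a) this element is integral over $C_0$. Hence so is $a$.
\end{proof}

\subsection{Testing integrality on completions}
Suppose now that the supergroupoid is of finite type over a field $k$ of characteristic zero. The orbit of a closed point is a finite set of closed points. If $J$ is its ideal, then $s(J)B$ and $t(J)B$ have the same radical. Consequently the $J$-adic completion $\widehat A$ and the superring $\widehat B=\widehat A\otimes_{A,s}B=B\otimes_{t,A}\widehat A$ form a finite flat supergroupoid.

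\begin{proposition}\label{prop:formal}
Suppose that for every closed orbit, $\widehat A$ is integral over $\widehat A^R$. Then $A$ is integral over $A^R$.
\end{proposition}

\begin{proof}
The hypothesis passes to quotients by invariant ideals. By Theorem~\ref{thm:affine}, it is enough to show that each generic orbit $\eta$ of $A$ is unobstructed. We use the notation of Section~\ref{sec:generic}. Complete $A$ along the orbit of a closed point in the closure of $\eta$, and choose a generic orbit $\eta'$ of $\widehat A$ lying over $\eta$. Put
\[
E=A_\eta,\qquad E'=\widehat A_{\eta'},\qquad L'=E'/\fm E',\qquad K'=(L')^R.
\]
Note that $E'$ is flat over $E$.

\emph{Step 1: $K'$ is a field and $L'=K'\otimes_KL$.} The maps $a\mapsto\rho_j(t(ha))$ are continuous endomorphisms of $\bar A$. So \eqref{eq:coordinates} remains valid on $\widehat A/N\widehat A$, with invariant coefficients. It follows that the subring $K'L\subseteq L'$ contains the image of $\widehat A$. Every even element of $K'$ is nilpotent or a unit, and $K'L$ is finite over $K'$. Hence $K'L$ has dimension zero, and its even nonzerodivisors are units. This gives $K'L=L'$. If $\sum c_ja_j=0$ with $c_j\in K'$, then applying $t$ and the $L'$-linear extension of $\rho_j$ gives $c_j=0$. Thus $L'=K'\otimes_KL$.

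Let $\kappa$ be a residue field of $L$. Then $K'$ embeds in $K'\otimes_K\kappa=E'\otimes_A\kappa$. This is a localization of a formal fibre of the excellent ring $A_\bos$, so it is an ordinary reduced ring. Hence $K'$ is a field.

By Step 1, $K'$ embeds in the field of invariants that Section~\ref{sec:generic} attaches to $\eta'$. The proof of Lemma~\ref{lem:hensel}, applied with the nilpotent invariant ideal $\fm E'$, shows that $(E')^R\to K'$ is surjective. Here we use that $\widehat A$ is integral over its invariants.

\emph{Step 2: $(E/\fm^i)^R\to K$ is surjective for every $i\geq1$.} This is clear for $i=1$. Assume it for $i$. Field extensions in characteristic zero are formally smooth. We may therefore lift $K$ to a coefficient field of $(E/\fm^i)^R$, and extend it to a coefficient field $K'$ of $(E'/\fm^iE')^R$. The resulting map
\[
K'\otimes_KE/\fm^i\longrightarrow E'/\fm^iE'
\]
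is a map of flat $E/\fm^i$-modules and is bijective modulo $\fm$. So it is bijective. Now consider
\[
d\colon\ \fm/\fm^{i+1}\longrightarrow\fm B_\eta/\fm^{i+1}B_\eta.
\]
Both sides are $E/\fm^i$-modules, and $d$ is $K$-linear by \eqref{eq:leibniz}. The corresponding map for $E'$ is $K'$-linear, so it is $K'\otimes_Kd$.

Let $c\in K$ and choose an even lift $\tilde c\in E$. Then $c$ lifts to an invariant of $E/\fm^{i+1}$ if and only if the class of $d(\tilde c)$ lies in the image of the displayed map. This holds after tensoring with $K'$, because $c$ lifts to an invariant of $E'$. Hence it holds over $K$. Taking $i$ large, we conclude that $\eta$ is unobstructed.
\end{proof}

\section{The Keel--Mori theorem for algebraic superstacks}\label{sec:KM}

In this section $\cX$ is an algebraic superstack with finite inertia, and $q\colon\cX_\bos\to M$ is the coarse moduli space of Theorem~\ref{thm:KM}. For an \'etale morphism $V\to M$, let $\cX_V\to\cX$ be the representable \'etale morphism with bosonic reduction $\cX_\bos\times_MV$, given by \ref{F2}.

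\subsection{Finite flat charts}
We begin with a super version of the classical slicing argument \cite[Lemma 3.3]{KM97}. Its last assertion is a local form of the criterion for a superstack to be Deligne--Mumford in \cite{BH25}.

\begin{lemma}\label{lem:slice}
Every point $x$ of $\cX$ lies in the image of a flat, locally finitely presented and locally quasi-finite morphism $U\to\cX$ from an affine superscheme. If $x$ has characteristic zero and is not odd, this morphism can be chosen \'etale.
\end{lemma}

\begin{proof}
Represent $x$ by $\Spec k\to\cX$ with $k$ algebraically closed. Choose a smooth morphism $W\to\cX$ from an affine superscheme whose fibre $F$ over $x$ is nonempty. The morphism $F\to W_k$ is locally of finite type, and its nonempty geometric fibres are torsors under the stabilizer of $x$. Hence it is locally quasi-finite. Take an irreducible affine superscheme $F'$ \'etale over $F$, of dimension $d|e$. The function field of $F'_\bos$ then has a transcendence basis over $k$ consisting of even functions $f_1,\dots,f_d$ on $W$. These define $\varphi\colon W\to\Aff^d\times\cX$. Let $W^\circ\subseteq W$ be the open locus where $W\to\cX$ has relative dimension $d|e$ and $\varphi$ is quasi-finite. It contains a point over $x$.

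We claim that $\varphi$ is flat on $W^\circ$. After a smooth base change on $\cX$ and an \'etale localization on the source, $\varphi$ is given by a map $E[y_1,\dots,y_d]\to E'$, where $E'$ is \'etale over $E[z_1,\dots,z_d|\theta_1,\dots,\theta_e]$. Put $E''=E'/(\theta_1,\dots,\theta_e)$. By \ref{F2}, $E''=E\otimes_{E_0}E''_0$ with $E''_0$ \'etale over $E_0[z]$. The map $E_0[y]\to E''_0$ is a quasi-finite map between smooth $E_0$-algebras of the same relative dimension, so it is flat. Hence $E''$ is flat over $E[y]$. The $(\theta)$-adic filtration of $E'$ is finite and its graded pieces are free $E''$-modules. So $E'$ is flat over $E[y]$, as claimed.

The fibre of $\varphi(W^\circ)$ over $x$ is thus a nonempty open subset of $\Aff^d_k$. It contains a point whose coordinates are algebraic over the prime field. This point factors through a morphism $\Spec\Lambda\to\Aff^d$ with $\Lambda$ \'etale over $\ZZ[1/2]$. The composite
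\[
W^\circ\times_{\Aff^d}\Spec\Lambda\longrightarrow\Spec\Lambda\times\cX\longrightarrow\cX
\]
has the required properties, and we take for $U$ a suitable affine open of its source.

If $x$ has characteristic zero and is not odd, its stabilizer is \'etale. Then $F\to W_k$ is unramified. So there are $d$ even and $e$ odd functions on $W$ whose differentials form a basis of the cotangent space of $F'$ at a closed point. The resulting morphism $W\to\Aff^{d|e}\times\cX$ is \'etale on an open subset containing a point over $x$. We conclude as before, pulling back along $\Spec\Lambda\to\Aff^d\subseteq\Aff^{d|e}$.
\end{proof}

\begin{definition}
A \emph{chart} consists of an \'etale morphism $V\to M$ from an affine scheme and a finite, flat, finitely presented surjection $U=\sSpec A\to\cX_V$. It gives a supergroupoid $R=U\times_{\cX_V}U\rightrightarrows U$ as in Section~\ref{sec:inv}. The chart is \emph{good} if $A$ is integral over $A^R$.
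\end{definition}

By flat descent, $\Gamma(\cX_V,\cO)=A^R$, and closed subsuperstacks of $\cX_V$ correspond to invariant ideals of $A$. The morphism $U_\bos\to V$ is affine, universally closed and surjective, and in particular integral. An even element of $A$ whose image in $A_\bos$ comes from $\cO(V)$ lies in the ring $D$ of Section~\ref{sec:inv}. Hence \emph{$A_0$ is integral over $D$ for every chart}.

\begin{proposition}\label{prop:charts}
Every point $x$ of $\cX$ lies in the image of a chart. If $x$ has characteristic zero and is not odd, it lies in the image of a good chart.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:KM}, there are an affine \'etale $V\to M$, a point $v\in V$ over $x$, and a finite locally free cover $T\to\cY=\cX_\bos\times_MV$ with $T$ affine. Apply Lemma~\ref{lem:slice} to $\cX_V$ and $v$ to obtain $U\to\cX_V$. The diagonal of $\cY$ is finite. So $U_\bos\to\cY$ is affine, quasi-finite and of finite presentation.

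Let a superscript $h$ denote base change to the henselization of $V$ at $v$. The scheme $T^h$ is integral over a henselian local scheme and has finitely many closed points. It is therefore a finite disjoint union of henselian local schemes, and the same holds for $(T\times_\cY T)^h$. By Zariski's main theorem, $(U_\bos\times_\cY T)^h$ is uniquely the disjoint union of a finite $T^h$-scheme and a scheme with no points over the closed points of $T^h$. By uniqueness, the two pullbacks of this decomposition over $(T\times_\cY T)^h$ agree. So it descends to $U_\bos^h$.

The decomposition and the finiteness of its first part spread out to an \'etale neighbourhood of $v$ \cite[8.10.5]{EGA}. After replacing $V$ by this neighbourhood and $U$ by an open and closed part of its pullback, we may assume that $U_\bos\to\cY$ is finite, with $v$ in its image. By \ref{F3} and \ref{F1}, $U\to\cX_V$ is then finite. It is also flat and finitely presented, so its image is open. Shrinking $V$ gives a chart.

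If $x$ has characteristic zero and is not odd, we may assume that $U\to\cX_V$ is \'etale. Then $A$ is integral over $A^R$ by \cite[Lemma 4.1]{Pen26}. Indeed, by \ref{F2} the even parts form an ordinary finite \'etale groupoid.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
The following are equivalent.
\begin{enumerate}
\item $\cX$ admits a coarse moduli superspace $\pi\colon\cX\to X$.
\item Every chart is good.
\item The good charts cover $M$.
\end{enumerate}
If they hold, then $\pi$ is separated, $M\to X$ is an integral universal homeomorphism, and assertions \ref{A}--\ref{C} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). The induced morphism $\mu\colon M\to X_\bos$ is a universal homeomorphism. The composite $\Delta_\mu\circ q=(q\times q)\circ(\Delta_\pi)_\bos$ is universally submersive, and hence so is $\Delta_\mu$. Now $\Delta_\mu$ is a monomorphism, locally of finite type and representable by schemes. Being universally submersive, it is a universal homeomorphism. It is therefore finite, and so is a closed immersion. Thus Theorem~\ref{thm:uh} applies to $\mu$.

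Given a chart, write $V=M\times_XX'$ with $X'\to X$ \'etale. Then $X'$ is affine by \ref{F3}, and $\cX_V=\cX\times_XX'$. The morphism $U\to X'$ is universally closed, so $A$ is integral over $\cO(X')$. The image of $\cO(X')$ lies in $A^R$, so the chart is good.

(2)$\Rightarrow$(3) follows from Proposition~\ref{prop:charts}.

(3)$\Rightarrow$(1). For a scheme $V$ \'etale over $M$, let $X_V$ be the topological space $|V|$ with the sheaf of superrings $V'\mapsto\Gamma(\cX_{V'},\cO)$. This is functorial in $V$.

Suppose first that $V$ underlies a good chart, with invariants $C$. Restriction of functions gives morphisms $\Spec D_\red\to V\to\Spec C_0$. The first is surjective, and the composite is a universal homeomorphism by Lemma~\ref{lem:uh}. So $V\to\Spec C_0$ is a universal homeomorphism. Affine \'etale $V$-schemes $V'$ thus correspond to \'etale $C$-superalgebras $C'$. We have $\cX_{V'}=\cX_V\times_{\sSpec C}\sSpec C'$ by \ref{F2}, and $\Gamma(\cX_{V'},\cO)=C'$ because invariants commute with flat base change. Hence $X_V=\sSpec C$ and $X_{V'}=\sSpec C'$.

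Now let $V$ be a disjoint union of good charts covering $M$. We have shown that $V'\mapsto X_{V'}$ is an equivalence from \'etale $V$-schemes to \'etale $X_V$-superschemes, and that
\begin{equation}\label{eq:cartesian}
V'=V\times_{X_V}X_{V'},\qquad \cX_{V'}=\cX_V\times_{X_V}X_{V'}.
\end{equation}
Apply this to the groupoid $V_1=V\times_MV\rightrightarrows V$, using each of the projections. We obtain an \'etale supergroupoid $X_{V_1}\rightrightarrows X_V$. The morphism $X_{V_1}\to X_V\times X_V$ is unramified. It is injective on geometric points because $V_1\to V\times V$ is. Its diagonal is therefore a surjective open immersion, so it is a monomorphism. Let $X=X_V/X_{V_1}$ be the quotient algebraic superspace.

By \eqref{eq:cartesian} and \'etale descent, we get morphisms $M\to X$ and $\pi\colon\cX\to X$ whose pullbacks to $X_V$ are $V\to X_V$ and $\cX_V\to X_V$. Thus $M\to X$ is an integral universal homeomorphism and $\pi_*\cO_\cX=\cO_X$. Since $\pi_\bos$ is the composite $\cX_\bos\to M\to X_\bos$, the morphism $\pi$ is a separated, quasi-compact universal homeomorphism. Its diagonal is proper and surjective, hence universally submersive.

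Let $g\colon\cX\to Z$ be a morphism to an algebraic superspace. Then $g_\bos$ factors uniquely through a morphism $M\to Z$. For an affine \'etale $Z'\to Z$, let $X'\to X$ be the \'etale morphism corresponding to $M\times_ZZ'\to M$. By \ref{F2} we have $\cX\times_XX'=\cX\times_ZZ'$. Since $\pi_*\cO_\cX=\cO_X$, the projection of this superstack to $Z'$ factors uniquely through $X'$. The morphisms $X'\to Z'$ are functorial in $Z'$, so they glue to a factorization $X\to Z$ of $g$. Any factorization restricts to the given morphism on $M$, so it pulls $Z'$ back to $X'$ and agrees with this one. This proves (1).

It remains to check \ref{A}--\ref{C}. Quasi-compactness, universal openness and universal closedness pass to $X\to S$ because $\pi$ is a universal homeomorphism. If $\Delta_{\cX/S}$ is quasi-compact or universally closed, then so is $\Delta_{X/S}\circ\pi=(\pi\times\pi)\circ\Delta_{\cX/S}$, and hence so is $\Delta_{X/S}$. This proves \ref{A}. If $\cX\to S$ is locally of finite type, then so is $\pi$, and \ref{C} follows. If moreover $S$ is locally Noetherian, apply the last assertion of \ref{F1} to charts that lie over affine \'etale $S$-superschemes. It shows that $X\to S$ is locally of finite type. Together with \ref{A}, this gives \ref{B}.
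\end{proof}

In particular, the existence of a coarse moduli superspace is a Zariski-local property of $\cX$.

\subsection{Coarse moduli superspaces}
If $\cX$ is Noetherian, then $M$ is quasi-separated. We write $\kappa(x)$ for the residue field of $M$ at the point corresponding to $x\in|\cX|$.

\begin{lemma}\label{lem:residue}
Let $\cX$ be Noetherian and defined over $\QQ$. Let $\cZ\subseteq\cX$ be an irreducible locally closed subsuperstack with generic point $x$. Then $\Rat(\cZ_\red)=\kappa(x)$. If $g\colon\cX\to Y$ is a morphism to a quasi-separated algebraic superspace, then the image of $\Rat(\cZ)$ in $\kappa(x)$ contains $\kappa(g(x))$.
\end{lemma}

\begin{proof}
Recall that a quasi-separated algebraic space has a dense open subscheme. The coarse moduli space of $\cZ_\red$ is reduced, irreducible and quasi-separated, with function field $\Rat(\cZ_\red)$. Its morphism to $M$ is universally injective. So $\Rat(\cZ_\red)$ is purely inseparable over $\kappa(x)$, and hence equal to it.

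The schematic image of $\cZ$ in $Y$ is irreducible, with generic point $g(x)$. By \ref{F3} it has a nonempty affine open. Its local ring at $g(x)$ maps to $\Rat(\cZ)$ and surjects onto $\kappa(g(x))$.
\end{proof}

\begin{proposition}\label{prop:charzero}
If $\cX$ is Noetherian and defined over $\QQ$, the following are equivalent.
\begin{enumerate}
\item $\cX$ admits a coarse moduli superspace.
\item Every point of $\cX$ is unobstructed.
\item For every irreducible closed subsuperstack $\cZ\subseteq\cX$, the field $\Rat(\cZ_\red)$ is algebraic over the image of $\Rat(\cZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\pi\colon\cX\to X$ is a coarse moduli superspace. By Proposition~\ref{prop:glue}, $X$ is quasi-separated and $M\to X$ is a universal homeomorphism. So $\kappa(\pi(x))=\kappa(x)$ for all $x$, and (2) follows from Lemma~\ref{lem:residue}. Clearly (2) implies (3).

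Assume (3), and take a chart $\sSpec A\to\cX_V$. The superring $A$ is Noetherian. Let $I$ be an invariant ideal and $\eta$ a generic orbit of $A/I$, with images $v\in V$ and $x\in|\cX|$. The kernel of $A\to(A/I)_\eta$ is invariant, and it defines an irreducible closed subsuperstack of $\cX_V$ with generic point $v$. Let $\cZ$ be its schematic image in $\cX$. Then $\cZ$ is irreducible with generic point $x$, and pullback gives a map
\[
\Rat(\cZ)\longrightarrow\bigl((A/I)_\eta\bigr)^R.
\]
For $u\in\eta$, the field $\kappa(u)$ is algebraic over $\kappa(v)$, which is finite over $\kappa(x)$. By (3), $\kappa(u)$ is therefore algebraic over the image of $((A/I)_\eta)^R$. So $\eta$ is unobstructed by Lemma~\ref{lem:hensel}. Theorem~\ref{thm:affine} shows that the chart is good, and Proposition~\ref{prop:glue} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coarse moduli space of $(\cX_\QQ)_\bos$ is $M_\QQ$, so a chart of $\cX$ gives a chart of $\cX_\QQ$ by base change. By Proposition~\ref{prop:Q}, one of these is good if and only if the other is. It follows from Propositions~\ref{prop:charts} and~\ref{prop:glue} that $\cX$ admits a coarse moduli superspace if and only if $\cX_\QQ$ does.

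If $\cX_\QQ$ admits one, then so does a Noetherian open neighbourhood of each odd point. The odd points are then unobstructed by Proposition~\ref{prop:charzero}.

Conversely, suppose that all odd points are unobstructed. By Propositions~\ref{prop:charts} and~\ref{prop:glue}, every other point of $\cX_\QQ$ has an open neighbourhood that admits a coarse moduli superspace. Let $\cX'\subseteq\cX_\QQ$ be a Noetherian open neighbourhood of an odd point. The points of $\cX'$ that are not odd are unobstructed, by Proposition~\ref{prop:charzero} applied to their neighbourhoods. So all points of $\cX'$ are unobstructed, and $\cX'$ admits a coarse moduli superspace by the same proposition. Since existence is Zariski-local, $\cX_\QQ$ admits one. The remaining assertions are part of Proposition~\ref{prop:glue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Case (1) is immediate from Theorem~\ref{thm:main}. In case (2), we check condition (3) of Proposition~\ref{prop:charzero} for $\cX_\QQ$. If the generic point of $\cZ$ is odd, it follows from Lemma~\ref{lem:residue}. Otherwise that point is unobstructed, as we saw in the preceding proof. So all points of $\cX_\QQ$ are unobstructed, and Theorem~\ref{thm:main} applies.

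In case (3), we may assume that the field has characteristic zero. The odd points form a closed subset by the last assertion of Lemma~\ref{lem:slice}. Being finite, this subset consists of closed points. Their residue fields are finite over the ground field, so we are in case (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Suppose that $\pi\colon\cX\to X$ is a coarse moduli superspace. Then $X$ is Noetherian. Let $\cJ\subseteq\cO_X$ be the ideal of the reduced closed point $\pi(x)$. The superspaces defined by the powers of $\cJ$ are affine by \ref{F3}. So the image of $\varprojlim_n\Gamma(X,\cJ/\cJ^n)$ generates $\cJ/\cJ^2$, and we may take $\cI=\cJ\cO_\cX$.

For the converse, we may assume by Corollary~\ref{cor:main} that the ground field $k$ has characteristic zero. Take a chart $U=\sSpec A\to\cX_V$, and let $\widehat A$ be the completion of $A$ along a closed orbit. This orbit maps to a closed point $x$ of $\cX$. Let $\cI$ be an ideal witnessing that $x$ is cut out by formal functions. Since $U\to\cX$ is locally quasi-finite, $\cI\widehat A$ is an ideal of definition. By Nakayama's lemma it is generated by finitely many homogeneous formal functions, and these are invariants of $\widehat A$. The odd generators are nilpotent, so the even ones $f_1,\dots,f_r$ already generate an ideal of definition. Hence $\widehat A$ is finite over the image of $k[[y_1,\dots,y_r]]$ under $y_j\mapsto f_j$. This image consists of invariants by continuity. By Proposition~\ref{prop:formal} the chart is good, and Proposition~\ref{prop:glue} finishes the proof.
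\end{proof}

\subsection{Examples}
Let $k$ be an algebraically closed field of characteristic zero. Finite supergroups over $k$ are smooth, so the quotients below are algebraic superstacks with finite diagonal. An action of $\Godd$ is the same as an odd derivation $\partial$ with $\partial^2=0$, and the invariants are $\ker\partial$.

The first example extends that of \cite{Zub09,Pen26} to all finite supergroups. It shows that Corollary~\ref{cor:main}(1) cannot be enlarged by allowing any further stabilizers.

\begin{example}\label{ex:group}
Let $G$ be a finite supergroup over $k$ that is not ordinary. Its Lie superalgebra is nonzero and purely odd, so it contains some $\partial\neq0$, and $\partial^2=0$. Let $H=\cO(G)^*$ be the group superalgebra, with augmentation ideal $H^+$, and let $G$ act on it by left multiplication. Put
\[
A=\operatorname{Sym}(H)/(H^+)^2=k[x]\oplus\bigl(k[x]\otimes H^+\bigr),\qquad\cX=[\sSpec A/G].
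\]
Here $x$ corresponds to $1\in H$, and the square of the ideal is taken in $\operatorname{Sym}(H)$. The stabilizer of every point of $\cX$ is $G$.

A rational function on $\cX$ lifting $x$ has the form $x+v$ with $v\in k(x)\otimes H^+$, and it satisfies $\partial(1+v)=0$ in $k(x)\otimes H$. By the Poincar\'e--Birkhoff--Witt theorem, $H$ is free over $k[\partial]/(\partial^2)$. So $1+v$ lies in the image of $\partial$, which is contained in $k(x)\otimes H^+$. This is impossible. Hence the generic point is obstructed, and no nonempty open subsuperstack of $\cX$ admits a coarse moduli superspace.
\end{example}

\begin{example}\label{ex:order}
For $m\geq1$ and $n\geq0$, let $\cX_{m,n}$ be the quotient of $\sSpec k[x,y|\xi,\zeta]$ by
\[
\partial=y^n\xi\,\partial_x+y^m\partial_\zeta.
\]
This superstack is smooth. Its stabilizers are $\Godd$ along the line $y=0$ and trivial elsewhere. If $n\geq m$, then $y$ and $x-y^{n-m}\zeta\xi$ are invariant, so a coarse moduli superspace exists by Proposition~\ref{prop:glue}. If $n<m$, consider the closed subsuperstack defined by $(y^m,\zeta)$. Its even rational functions are the $f\in k(x)[y]/(y^m)$ with $y^n\partial_xf=0$, and these are constant modulo $y$. So the generic point of the line is obstructed, and no coarse moduli superspace exists. In particular, $\cX_{m,m}$ and $\cX_{m,m-1}$ agree modulo $y^{m-1}$, but only the first has a coarse moduli superspace.
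\end{example}

Although the criterion lifts rational functions, regular functions need not lift, even locally.

\begin{example}
On $k[x|\xi,\zeta]$, put $\partial x=-x\zeta$, $\partial\xi=x^2+2\xi\zeta$ and $\partial\zeta=0$. Then $\partial^2=0$. An even element $f(x)+g(x)\xi\zeta$ is invariant if and only if $f'=xg$. So the even invariants map isomorphically onto $k[x^2,x^3]\subseteq k[x]$. The quotient superstack is smooth, has bosonic reduction $\Aff^1$, and admits a coarse moduli superspace $X$. However, $X_\red$ is the cuspidal cubic.
\end{example}

Our last example shows that the Noetherian hypothesis in Theorem~\ref{thm:main} cannot be removed, even if the criterion is replaced by any other condition on the localizations at points.

\begin{example}\label{ex:nonnoeth}
Let $\Lambda$ be the localization of $\QQ[x_1,x_2,\dots]$ at the polynomials that are divisible by no $x_i$. It is a principal ideal domain with maximal ideals $(x_i)$, and $\Lambda/(x_i)=\QQ(x_j\mid j\neq i)$. For $i\geq2$, define a derivation
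\[
\delta_i\colon\Lambda\longrightarrow\Lambda/(x_i),\qquad
\delta_i(a)=\frac{\partial a}{\partial x_{i-1}}+\frac{\partial a}{\partial x_i}.
\]
Each $a$ is killed by almost all $\delta_i$, so together they give a derivation $\delta\colon\Lambda\to H=\bigoplus_{i\geq2}\Lambda/(x_i)$. Let $A$ be the superring with even part $\Lambda$ and odd part $H$, where $H\cdot H=0$. Extend $\delta$ by zero on $H$ to an odd derivation $\partial$ of $A$, and put $\cX=[\sSpec A/\Godd]$ over $\QQ$.

Let $a\in\Lambda$ be nonconstant, and let $x_n$ be the last variable on which it depends. Then $\delta_{n+1}(a)=\partial a/\partial x_n\neq0$. So the even invariants are just $\QQ$, and $\cX$ has no coarse moduli superspace by Proposition~\ref{prop:glue}.

On the other hand, $A_\mathfrak{p}$ is Noetherian for every prime $\mathfrak{p}$ of $\Lambda$. The action on it is trivial unless $\mathfrak{p}=(x_i)$ with $i\geq2$. In that case its even invariants are the kernel of $\delta_i$ on $\Lambda_\mathfrak{p}$. This kernel contains $x_i^2\Lambda_\mathfrak{p}$, and it surjects onto the residue field because $\delta_i(x_i)=1$. So $A_\mathfrak{p}$ is integral over its invariants. Thus every localization $[\sSpec A_\mathfrak{p}/\Godd]$ admits a coarse moduli superspace, and every point of $\cX$ is unobstructed.
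\end{example}

\end{document}
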